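\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{Locally finite derivations and automorphisms of $U_q^+(B_2)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Launois states that, when $q\in\C^*$ is not a root of unity, every automorphism of $U_q^+(B_2)$ multiplies the two Chevalley generators by scalars. We give a short proof whose only input is the PBW theorem. The algebra degenerates to a quantum affine space that has no non-zero locally nilpotent derivation. This forces every automorphism to be affine in the generators, and unique factorisation in $\C[s,t]$ then shows that it is diagonal.
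\end{abstract}

\begin{center}\large\textbf{Introduction}\end{center}

Enveloping algebras of nilpotent Lie algebras have many automorphisms; Alev \cite{A} found wild ones already for the Heisenberg Lie algebra of dimension three. Their quantum analogues behave quite differently. Fix $q\in\C^*$, not a root of unity, and put $p=q^2$. The algebra $U^+=U_q^+(B_2)$ is defined over $\C$ by two generators $e_1,e_2$ and the relations
\begin{align}
e_1^2e_2-(p+p^{-1})\,e_1e_2e_1+e_2e_1^2&=0,\label{S1}\\
e_2^3e_1-(p+1+p^{-1})\,(e_2^2e_1e_2-e_2e_1e_2^2)-e_1e_2^3&=0.\label{S2}
\end{align}
Both relations are homogeneous in each generator, so any pair $\alpha,\beta\in\C^*$ gives an automorphism $\psi_{\alpha,\beta}$ with $e_1\mapsto\alpha e_1$ and $e_2\mapsto\beta e_2$. We give a new proof that there are no others, so that
$$\aut(U^+)\simeq(\C^*)^2.$$

This statement was conjectured by Andruskiewitsch and Dumas \cite{AD}, who settled it for the automorphisms that preserve the ideal generated by a certain central element $z$. Launois \cite[Theorem 4.4]{L1} proved it by showing that all automorphisms preserve this ideal. For this he classified the primitive ideals of $U^+$, computed the units of its simple quotients, and used the isomorphism theorem for generalized Weyl algebras. His second, simpler proof \cite{L2} brings in graded arguments, but still rests on the primitive spectrum. Yakimov \cite{Y} then determined $\aut(U_q^+(\mathfrak g))$ in all types and over any field, by means of a rigidity theorem for completed quantum tori; see also \cite{GY}.

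The proof below uses no prime ideals, no localisation and no information on the center. It has three steps.
\begin{itemize}
\item We filter $U^+$ so that $V=\C\oplus\C e_1\oplus\C e_2$ is a term of the filtration, and so that the associated graded algebra is a quantum affine space $A$ whose four variables are arranged in a cycle.
\item One commutation relation shows that $A$ has no non-zero locally nilpotent derivation. It follows that every locally finite derivation of $U^+$ preserves $V$.
\item Applying this to a conjugate of the Euler derivation, we find that every automorphism preserves $V$. Relation (\ref{S1}), read in a commutative quotient, finishes the proof.
\end{itemize}

The general scheme, in which one rules out locally nilpotent derivations and then conjugates an Euler derivation, is not new. The closest earlier work is that of Su\'arez-Alvarez and Vivas \cite{SV}, who apply it to quantum generalized Weyl algebras. Arzhantsev and Gaifullin \cite{AG} apply it to rigid affine varieties, and passing to a graded algebra to study such derivations is a familiar technique of Makar-Limanov. Degenerating a quantum group to a quantum affine space is an idea of De Concini and Kac \cite{DK}, and Lemma \ref{ideal} is a special case of the description of derivations of such spaces by Alev and Chamarie \cite{AC}. What we add is the observation that the right degeneration makes the scheme work for $U^+$ (see Remark \ref{why}). In particular, the classification of all derivations of $U^+$ \cite{LLO} is not needed.

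\section{$U^+$ and an associated quantum affine space.}

This section introduces the generators and the filtration used in the proof. All automorphisms and derivations are $\C$-linear, and $\N=\{0,1,2,\dots\}$.

\subsection{Grading and root vectors.}

Giving degree $1$ to $e_1$ and $e_2$ defines a grading $U^+=\bigoplus_{n\in\N}U_n$, with $U_0=\C$ and $U_1=\C e_1\oplus\C e_2$. The one result that we quote is the PBW theorem, in the form given in \cite[\S 3.1]{AD}: if $e_3=e_1e_2-pe_2e_1$ and $z=e_2e_3-pe_3e_2$, then the monomials $z^ie_3^je_1^ke_2^l$ ($i,j,k,l\in\N$) are a basis of $U^+$. We need only its consequence
\begin{equation}\label{dim}
\dim U_n=\#\{(a_1,a_2,a_3,a_4)\in\N^4\mid a_1+2a_2+3a_3+a_4=n\}.
\end{equation}

We work with the following elements, of degrees $1,2,3,1$:
$$X_1=e_1,\qquad X_2=e_1e_2-pe_2e_1,\qquad X_3=e_2X_2-X_2e_2,\qquad X_4=e_2.$$
Up to scalars and numbering, these are Lusztig's root vectors. Their commutation relations are known (see \cite[\S 2.4]{L2}); we derive them in order to fix the constants.

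\begin{lem}\label{relations}
With $\kappa=1-p^{-1}$, we have
$$\begin{array}{lll}
X_2X_1=pX_1X_2, & X_3X_2=pX_2X_3, & X_4X_3=pX_3X_4,\\[3pt]
X_4X_1=p^{-1}(X_1X_4-X_2),\quad & X_4X_2=X_2X_4+X_3,\quad & X_3X_1=X_1X_3-\kappa X_2^2.
\end{array}$$
\end{lem}
\pf The formulas for $X_4X_1$ and $X_4X_2$ are the definitions of $X_2$ and $X_3$. On expanding, $X_1X_2-p^{-1}X_2X_1$ is the left side of (\ref{S1}), and $X_3X_4-p^{-1}X_4X_3$ is the left side of (\ref{S2}). These four relations give
$$X_3X_1=X_4X_2X_1-X_2X_4X_1=(X_1X_4-X_2)X_2-p^{-1}X_2(X_1X_4-X_2)=X_1X_3-\kappa X_2^2.$$
Finally, the five relations obtained so far give
\begin{align*}
X_4(X_3X_1)&=X_1X_3X_4-\kappa X_2^2X_4-X_2X_3-\kappa X_3X_2,\\
pX_3(X_4X_1)&=X_1X_3X_4-\kappa X_2^2X_4-X_3X_2.
\end{align*}
The left sides are equal, so $X_2X_3=(1-\kappa)X_3X_2=p^{-1}X_3X_2$. \fin

\subsection{A filtration of $U^+$.}

Assign to $X_1,X_2,X_3,X_4$ the \emph{weights}
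$$(w_1,w_2,w_3,w_4)=(3,4,6,3).$$
The weight of a word in the $X_i$ is the sum of the weights of its letters. Let $F_n$ be the span of the words of weight at most $n$, with $F_{-1}=0$. Then $F_mF_n\subseteq F_{m+n}$, the union of the $F_n$ is $U^+$, and
$$F_3=U_0\oplus U_1=V.$$
Let $A=\bigoplus_{n\in\N}F_n/F_{n-1}$ be the associated graded algebra, and let $x_i$ be the class of $X_i$ in $F_{w_i}/F_{w_i-1}$.

\begin{prop}\label{graded}
The monomials $x_1^{a_1}x_2^{a_2}x_3^{a_3}x_4^{a_4}$ are a basis of $A$ and, with indices taken modulo $4$,
\begin{equation}\label{cycle}
x_{i+1}x_i=p\,x_ix_{i+1},\qquad x_{i+2}x_i=x_ix_{i+2}.
\end{equation}
Thus $A$ is the quantum affine space defined by (\ref{cycle}); in particular it is a domain.
\end{prop}
\pf In the second row of Lemma \ref{relations}, the extra terms $X_2$, $X_3$, $X_2^2$ have weights $4,6,8$, while the left sides have weights $6,7,9$. This gives (\ref{cycle}). It also shows that, modulo $F_{n-1}$, any word of weight $n$ is a scalar multiple of the ordered monomial with the same letters. By induction on $n$, the ordered monomials $X_1^{a_1}X_2^{a_2}X_3^{a_3}X_4^{a_4}$ of weight at most $n$ span $F_n$.

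The ordered monomials therefore span $U^+$. They are homogeneous, and by (\ref{dim}) exactly $\dim U_n$ of them have degree $n$, so they are a basis of $U^+$. Hence those of weight $n$ give a basis of $F_n/F_{n-1}$. \fin

\section{Locally finite derivations of $U^+$.}

We now show that locally finite derivations respect the filtration. A derivation $d$ of an algebra is \emph{locally finite} if, for each element $u$, the sequence $u,d(u),d^2(u),\dots$ spans a finite-dimensional space. It is \emph{locally nilpotent} if each such sequence is eventually zero.

\subsection{Derivations of $A$.}

\begin{lem}\label{ideal}
If $d$ is a derivation of $A$, then $d(x_i)\in x_iA$ for all $i$.
\end{lem}
\pf The relations (\ref{cycle}) are invariant under cyclic permutation of the variables, so we may take $i=1$. Write $d(x_1)=f+x_1g$, where $f$ is a linear combination of monomials $m=x_2^ax_3^bx_4^c$. Apply $d$ to $x_2x_1=px_1x_2$ and reduce modulo the two-sided ideal $x_1A$. This yields $x_2f-pfx_2\in x_1A$. On the other hand, each of the monomials $m$ satisfies
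$$x_2m-pmx_2=(1-p^{\,b+1})\,x_2^{a+1}x_3^bx_4^c.$$
The monomials on the right are linearly independent modulo $x_1A$, and $p^{\,b+1}\neq1$ because $q$ is not a root of unity. So $f=0$. \fin

\begin{lem}\label{rigid}
The only locally nilpotent derivation of $A$ is zero.
\end{lem}
\pf Let $d$ be locally nilpotent. For $u\neq0$, let $\nu(u)$ be the largest $n$ with $d^n(u)\neq0$. If $\nu(u)=m$ and $\nu(v)=n$, the Leibniz formula gives
$$d^{m+n}(uv)=\binom{m+n}{m}d^m(u)\,d^n(v)\neq0,$$
since $A$ is a domain of characteristic zero. So $\nu(uv)\geq\nu(u)+\nu(v)$. By Lemma \ref{ideal}, $d(x_i)=x_ig$ for some $g\in A$. If $g\neq0$, then $\nu(x_i)-1=\nu(x_ig)\geq\nu(x_i)$, which is absurd. Hence $d$ vanishes on every $x_i$. \fin

\subsection{From $A$ to $U^+$.}

\begin{prop}\label{finite}
If $\delta$ is a locally finite derivation of $U^+$, then $\delta(F_n)\subseteq F_n$ for all $n$. In particular, $\delta(V)\subseteq V$.
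\end{prop}
\pf Let $r\in\N$ be minimal such that $\delta(X_i)\in F_{w_i+r}$ for all $i$. By the Leibniz rule, $\delta(F_n)\subseteq F_{n+r}$ for all $n$. Suppose that $r>0$. The formula
$$d(u+F_{n-1})=\delta(u)+F_{n+r-1}\qquad(u\in F_n)$$
defines a derivation $d$ of $A$, and $d\neq0$ by the minimality of $r$. Given $u\in F_n$, local finiteness provides $N$ such that $\delta^k(u)\in F_N$ for all $k$. As soon as $n+kr>N$, the class
$$d^k(u+F_{n-1})=\delta^k(u)+F_{n+kr-1}$$
is zero. So $d$ is locally nilpotent, contrary to Lemma \ref{rigid}. Therefore $r=0$. \fin

\begin{rem}\label{why}
\rm The choice of $X_3=z+(p-1)e_3e_2$ matters. If one degenerates $U^+$ using the generators $z,e_3,e_1,e_2$ of \cite{AD,L1}, then $z$ becomes a central variable, and $\partial/\partial z$ is a non-zero locally nilpotent derivation of the graded algebra. In our filtration, the leading term of $z$ is instead the product $(1-p)x_2x_4$.
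\end{rem}

\section{Automorphisms of $U^+$.}

It remains to transfer Proposition \ref{finite} from derivations to automorphisms, and then to identify the automorphisms that preserve $V$.

\subsection{The image of $V$ under an automorphism.}

\begin{prop}\label{affine}
Every $\sigma\in\aut(U^+)$ satisfies $\sigma(V)=V$.
\end{prop}
\pf Let $D$ be the Euler derivation, which acts on $U_n$ as multiplication by $n$. It is locally finite, hence so is the derivation $\sigma^{-1}D\sigma$. By Proposition \ref{finite} the latter preserves $V$, which means that $D$ preserves $W=\sigma(V)$. As the $U_n$ are the eigenspaces of $D$, we get $W=\bigoplus_n(W\cap U_n)$.

The degree one component of the subalgebra generated by this graded subspace is $W\cap U_1$. But $W$ generates $U^+$, since $V$ does. So $U_1\subseteq W$. As $1\in W$, we have $V\subseteq W$, and both spaces have dimension $3$. \fin

\subsection{Determination of $\aut(U^+)$.}

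\begin{theo}
If $q\in\C^*$ is not a root of unity, then the automorphisms of $U_q^+(B_2)$ are exactly the maps $\psi_{\alpha,\beta}$ with $\alpha,\beta\in\C^*$. Consequently $\aut(U_q^+(B_2))\simeq(\C^*)^2$.
\end{theo}
\pf Let $\sigma\in\aut(U^+)$. By Proposition \ref{affine}, $\sigma(e_i)=\ell_i(e_1,e_2)$ for polynomials $\ell_1,\ell_2\in\C[s,t]$ of degree at most one. Both have degree exactly one, since $\sigma(e_i)\notin\C$.

If commuting variables $s,t$ are substituted for $e_1,e_2$, the left side of (\ref{S2}) becomes $0$ and the left side of (\ref{S1}) becomes $(2-p-p^{-1})s^2t$. So there is an algebra homomorphism
$$\pi:U^+\longrightarrow\C[s,t]/\langle s^2t\rangle,\qquad e_1\mapsto s,\quad e_2\mapsto t.$$
Apply $\pi\circ\sigma$ to (\ref{S1}). Since $2-p-p^{-1}=-(p-1)^2/p\neq0$, we find that $s^2t$ divides $\ell_1^2\ell_2$ in $\C[s,t]$. These two polynomials have degree $3$, so they are proportional. By unique factorisation, $\ell_1=\alpha s$ and $\ell_2=\beta t$ for some $\alpha,\beta\in\C^*$. Thus $\sigma=\psi_{\alpha,\beta}$.

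The map $(\alpha,\beta)\mapsto\psi_{\alpha,\beta}$ is an injective group homomorphism from $(\C^*)^2$ to $\aut(U^+)$, and we have just shown that it is onto. \fin

\end{document}
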